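\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PV}{\mathrm{PV}}
\newcommand{\TruePV}{\mathrm{TruePV}}
\newcommand{\APC}{\mathrm{APC}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\bit}{\mathrm{bit}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fD}{\mathfrak{D}}

\title{Herbrand Games on Structures Defined by Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Riis's theorem says that a first-order principle with an infinite countermodel cannot be proved for finite structures in weak theories of bounded arithmetic, provided the structure is given by an oracle. We prove such a theorem without oracles. Assume that collisions in compressing circuits cannot be found in probabilistic polynomial time; worst-case hardness of factoring is enough. Then Cook's theory $\PV_1$ proves that a relational sentence holds in all large finite structures defined by Boolean circuits if and only if the sentence holds in all infinite structures. This remains true after adding all true universal sentences, the dual weak pigeonhole principle, and sharply bounded collection. For sentences without equality, $\mathrm{NP}\not\subseteq\mathrm{P/poly}$ suffices.

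The correspondence also preserves the Student-Teacher game. Under the same assumption on collisions, a polynomial time Student who sees the circuits wins on exactly the same totally ordered trees as a purely logical Student. Hence every tree is required by some bounded theorem of~$\PV_1$. Finally, we show unconditionally that the characterization is false for Buss's theory~$S^1_2$, and false for $\PV_1$ when the circuits may compute functions.
\end{abstract}

\section{Introduction}

A prenex sentence
\begin{equation}\label{eq:prenex}
\Phi ~:=~ \forall y_0\,\exists x_1\,\forall y_1\cdots\exists x_k\,\forall y_k\,
\varphi(y_0,x_1,y_1,\dots,x_k,y_k)
\end{equation}
determines a game between Student, who proposes values for the~$x_i$, and Teacher, who answers with values for the~$y_i$. Student may return to earlier positions, so the play forms a tree. By Herbrand's theorem, $\Phi$~is logically valid exactly when Student has a winning strategy. Buss and Pudl\'ak~\cite{BP} recorded the order of the moves as a total order on the tree, and proved that every totally ordered tree is needed for some valid sentence.

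The main applications of the game are in bounded arithmetic, where Student has two advantages that she lacks in pure logic. First, the game is played on a finite structure, with universe an interval $[0,a)$. Second, she is a polynomial time algorithm who can read the circuits that define the structure. This paper asks what these advantages are worth.

Here are three sentences for which one might expect them to matter. In each, operations are represented by their graphs.
\begin{enumerate}
\item There is no bijection between the universe and the universe with one point removed.
\item Every tournament has a vertex from which all others can be reached in at most two steps.
\item Every division ring is commutative.
\end{enumerate}
Each is true in all finite structures and false in some infinite one. Thus Student loses in pure logic. Does she win when the structure is finite and given by circuits? Can a theory of polynomial time reasoning prove the sentence for all such structures?

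If the structure is given by an oracle, there is a general answer. Extending the work of Paris and Wilkie~\cite{PW} on the pigeonhole principle, Riis~\cite{Riis} showed that an infinite countermodel always prevents provability in the relativized theory~$S^1_2$. For relational sentences, it prevents provability even in the relativized~$T^1_2$. His proof constructs the oracle piece by piece while it is being queried. That method is not available for a circuit, which must be handed over before the first move.

We show that, under a standard hardness assumption, the same criterion nevertheless holds for relational sentences and circuits, in $\PV_1$ and in several of its extensions. For these sentences, Student learns nothing useful from the circuits beyond the truth values of atomic formulas. She also learns nothing from the finiteness of the universe.

\paragraph{The idea of the proof.}
Teacher would like to play in an infinite countermodel~$M$. The difficulty is that every $n$-bit string is an element of the finite structure, and Student may ask about any tuple of them. Distinct strings are distinct elements, and $M$ may require a different answer for each tuple. There are not enough strings to name all the answers. The circuit must also know how each answer is related to every other string.

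We let almost all strings stand for members of an indiscernible sequence in~$M$, with the position of a string in the sequence given by a short hash value. An answer is then a Skolem term applied to a few hash values. This description fits into $n$ bits, and by indiscernibility a finite table determines all relations between such descriptions. Teacher signs the descriptions that he uses, so Student cannot manufacture answers for herself. She can tell the finite structure from~$M$ only by finding a hash collision or by forging a signature, and a forgery also yields a collision.

\paragraph{Earlier work.}
Without oracles, unprovability has been established for individual principles, under a variety of assumptions. Kraj\'\i\v cek, Pudl\'ak and Takeuti~\cite{KPT} separated $\PV_1$ from~$S^1_2$ assuming $\mathrm{NP}\not\subseteq\mathrm{P/poly}$. The weak pigeonhole principle is unprovable in~$S^1_2$ if RSA is secure or collision resistant hash functions exist~\cite{KP,KrWPHP}. Cook and Thapen~\cite{CT} and Je\v zil~\cite{Jezil} used the hardness of factoring for sharply bounded collection and for the existence of prime divisors. Je\v zil and Tsintsilidas~\cite{JT} separated schemes of collection and short induction. Ilango, Li and Williams~\cite{ILW} used obfuscation, together with a nondeterministic hardness assumption, for the dual weak pigeonhole principle. Several of these results concern functions or arithmetic operations, and are not special cases of ours.

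The general criteria known to us all use oracles. Besides Riis's theorem, these include its extension by M\"uller~\cite{Muller} and the recent version for the theory $\mathrm{APX}_1$ by Korten, Li, Oliveira and Ren~\cite{KLOR}.

Our proofs use several known constructions. Pulling a small structure back along a hash function is the method of Kraj\'\i\v cek~\cite{KrRamsey} and of Komargodski, Naor and Yogev~\cite{KNY} for the Ramsey search problem. The latter paper also shows that black-box hardness of search problems does not always transfer to circuits. The signatures are those of Lamport~\cite{Lamport} and Merkle~\cite{Merkle}. Witnessing by games for arbitrary quantifier prefixes is treated in~\cite{BKT,LO}, and witnessing by parallel queries in~\cite{Zambella,CT,JT}.

\paragraph{Main results and outline.}
Section~\ref{sec:defs} defines the theories and the game, and Section~\ref{sec:names} constructs the signed names. Section~\ref{sec:main} proves the main result, Theorem~\ref{thm:main}. It states that, if collisions are hard to find, a relational sentence is provable for all large structures defined by circuits exactly when it is true in all infinite structures. The theorem applies to every theory between $\PV_1$ and the extension of Je\v r\'abek's $\APC_1$ by collection and all true universal sentences. In particular, none of the three sentences above is provable. Theorem~\ref{thm:noeq} obtains the same conclusion for sentences without equality from $\mathrm{NP}\not\subseteq\mathrm{P/poly}$.

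Section~\ref{sec:trees} proves that the game tree is preserved as well. This carries the theorem of Buss and Pudl\'ak over to polynomial time Students. Section~\ref{sec:fail} shows, with no unproved assumption, that the main theorem cannot be extended to~$S^1_2$ or to function symbols. The witnessing theorem that we need is proved in Appendix~\ref{sec:witness}.

\section{Presented structures and the parallel game}\label{sec:defs}

Throughout, $L$ is a finite language with relation symbols only. Equality is allowed and always means true equality. We write $|a|$ for the binary length of~$a$, and identify $n$-bit strings with numbers below~$2^n$.

\begin{definition}
A \emph{presentation} is a pair $(a,C)$, where $a\ge1$ and $C$ codes one Boolean circuit for each symbol of~$L$. The \emph{presented structure} $\fA(a,C)$ has universe $[0,a)$, and a relation holds of a tuple when its circuit accepts the tuple. A malformed circuit rejects all inputs.

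For an $L$-formula~$\Phi$, let $\Phi[a,C]$ be the $\PV$-formula obtained by bounding all quantifiers by~$a$ and replacing the relation symbols by circuit evaluation. For a fixed integer $m\ge1$, put
\[
\Fin_m(\Phi) ~:=~ \forall a\ge m\ \forall C\ \Phi[a,C].
\]
\end{definition}

The language $\PV$ has a symbol for each polynomial time algorithm~\cite{Cook}. The theory $\PV_1$ is its usual universal theory~\cite{KPT}, and $\TruePV$ consists of all true universal $\PV$-sentences. The \emph{dual weak pigeonhole principle} is the scheme
\begin{equation}\label{eq:dwphp}
\forall c>0\ \forall b\,\forall p\ \exists y<c(|b|+1)\ \forall x<c|b|\ \ f(x,p)\ne y,
\end{equation}
for $\PV$-functions~$f$. Adding it to $\PV_1$ gives $\APC_1$~\cite{JerAPC}. \emph{Sharply bounded collection} is the scheme
\begin{equation}\label{eq:bb}
\forall j<|s|\,\exists x<t\ \theta(j,x) ~\rightarrow~
\exists w\,\forall j<|s|\,\bigl((w)_j<t\land\theta(j,(w)_j)\bigr),
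\end{equation}
for $\Sigma^b_1$-formulas~$\theta$ with parameters. We let $\cT$ be $\TruePV$ together with (\ref{eq:dwphp}) and~(\ref{eq:bb}).

A \emph{collision} for a circuit $h:\{0,1\}^{2\ell}\to\{0,1\}^\ell$ is a pair of distinct inputs with the same output. We say that \emph{collisions are hard} if no probabilistic polynomial time algorithm finds a collision for every such~$h$ with probability at least~$1/2$. This is worst-case hardness of the search class PWPP. It follows from the existence of collision resistant hash functions. By Je\v r\'abek~\cite{JerFact}, it also follows if integers cannot be factored in probabilistic polynomial time.

By adding dummy quantifiers, we may write any sentence in the form~(\ref{eq:prenex}).

\begin{definition}
The \emph{parallel game} for~$\Phi$ on $(a,C)$ has a fixed number~$R$ of rounds. A \emph{query} is a sequence $(x_1,\dots,x_i)$ of numbers below~$a$, where $0\le i\le k$. In each round Student submits a list of queries. Teacher then answers each of them with a number $F(x_1,\dots,x_i)<a$, always giving the same answer to the same query. Student wins if there is a sequence $(x_1,\dots,x_k)$, all of whose initial segments have been queried, such that
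\[
\fA(a,C)\models\varphi\bigl(F(),x_1,F(x_1),\dots,x_k,F(x_1,\dots,x_k)\bigr).
\]
\end{definition}

\begin{theorem}\label{thm:witness}
Suppose $\cT\vdash\Fin_m(\Phi)$. Then there are constants $R,m'\ge1$ and a probabilistic polynomial time Student for the $R$-round parallel game with the following property. For every input $(a,C)$ with $a\ge m'$, and against every Teacher, she loses with probability less than~$1/a$.
\end{theorem}

Appendix~\ref{sec:witness} contains the proof.

\section{Templates and signed names}\label{sec:names}

This section builds the circuits that Teacher will use. They are based on an infinite structure that can be specified by a finite table.

\begin{definition}\label{def:template}
Let $\Sigma$ be a finite set of symbols with arities, containing a unary symbol~$g$. A \emph{description} is an expression $\sigma(i_1,\dots,i_r)$, where $\sigma\in\Sigma$ has arity~$r$ and the \emph{indices} $i_1,\dots,i_r$ are natural numbers. Let $\approx$ be a new binary relation symbol. A \emph{template} is an $(L\cup\{\approx\})$-structure~$\fD$ on the set of all descriptions such that:
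\begin{itemize}
\item[1.] Whether a given relation holds of $\sigma_1(\vec\imath_1),\dots,\sigma_p(\vec\imath_p)$ depends only on $\sigma_1,\dots,\sigma_p$ and the order type of the concatenation $\vec\imath_1\cdots\vec\imath_p$.
\item[2.] If $D\approx g(i)$, then $i$ is one of the indices of~$D$.
\end{itemize}
\end{definition}

The order type of a tuple is the pattern of $<$ and $=$ among its entries. Think of $g(i)$ as the $i$-th member of an indiscernible sequence, and of $D\approx D'$ as saying that $D$ and~$D'$ describe the same element.

Fix a template~$\fD$. Let a circuit $h:\{0,1\}^{2\ell}\to\{0,1\}^\ell$ and a number $Q<2^\ell$ be given. To hash a longer string~$z$, pad it with zeros, divide it into $\ell$-bit blocks $z_1,\dots,z_t$, and put
\[
H(z) ~:=~ h(\cdots h(h(0^\ell,z_1),z_2)\cdots,z_t).
\]
If two distinct strings of the same length have the same $H$-value, then comparing the two computations from the end gives a collision for~$h$. This is the Merkle-Damg\aa rd construction~\cite{Damgard}.

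\paragraph{Keys.}
Encode the descriptions with indices below~$2^\ell$ by strings of a fixed length $\mu=O(\ell)$. For $0\le q\le Q$, $1\le j\le\mu$ and $b\in\{0,1\}$, choose independent uniform \emph{secrets} $s_{q,j,b}\in\{0,1\}^{2\ell}$. The \emph{key}~$K_q$ is the array $(h(s_{q,j,b}))_{j,b}$.

Label a complete binary tree of depth~$\ell$ as follows. Leaf~$q$ has the key $K_{\min(q,Q)}$, and its label is the $H$-value of that key. The label of an internal node is $h$ applied to the labels of its two children. Let $\rho$ be the label of the root. All leaves from $Q$ on have the same label, so any label in the tree can be computed in time polynomial in $|h|$ and~$Q$.

\paragraph{Names.}
A \emph{special name} is a string with the following five fields:
\begin{itemize}
\item the code $d_1\cdots d_\mu$ of a description~$D$;
\item a leaf number $q<2^\ell$;
\item an array $K=(K_{j,b})$ of $2\mu$ strings of length~$\ell$;
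\item $\ell$ strings of length~$\ell$ which, when used as the labels of the siblings along the path from leaf~$q$, lead from the label $H(K)$ to~$\rho$;
\item strings $s_1,\dots,s_\mu$ of length~$2\ell$ with $h(s_j)=K_{j,d_j}$.
\end{itemize}
All special names have the same length $n=O(\ell^2)$. Every other $n$-bit string is an \emph{ordinary name}. To \emph{sign}~$D$ at a leaf $q<Q$ is to form the special name that uses~$K_q$, the true sibling labels, and $s_j=s_{q,j,d_j}$.

Define $\delta(z):=D$ if $z$ is a special name containing~$D$, and $\delta(z):=g(H(z))$ if $z$ is ordinary. Let $C$ be circuits such that, for each $P\in L$,
\begin{equation}\label{eq:pullback}
\fA(2^n,C)\models P(z_1,\dots,z_p) \quad\Longleftrightarrow\quad
\fD\models P(\delta(z_1),\dots,\delta(z_p)).
\end{equation}
By condition~1, $C$ can be constructed from $h$ and~$\rho$ in polynomial time. In particular, $|C|$ is bounded by a polynomial in~$|h|$ that does not depend on~$Q$.

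\paragraph{Runs.}
A \emph{client} is a probabilistic algorithm that is given $h$ and~$\rho$, but not the secrets. In our applications it simulates both players. It performs a finite sequence of steps of two kinds.
\begin{itemize}
\item It may \emph{show} a name.
\item At most $Q$ times, it may \emph{request} a description~$D$. Each index of~$D$ must be the $H$-value of an ordinary name shown earlier.
\end{itemize}
A name is \emph{seen} once it has been shown or returned. A request for~$D$ is answered by returning the first seen name~$z$ with $D\approx\delta(z)$, if there is one. Otherwise $D$ is signed at the next unused leaf, and the resulting name is returned.

The run is \emph{faulty} if the client shows two distinct ordinary names with the same $H$-value, or shows a special name that was not returned earlier.

\begin{lemma}\label{lem:names}
For every client the following hold.
\begin{enumerate}
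\item[\rm(a)] Consider a run that is not faulty. Let $X$ consist of the requested descriptions and the $\delta$-values of the ordinary names shown. Suppose $v$ maps $X$ into an $L$-structure~$M$ so that, for members of~$X$ and $P\in L$,
\[
D\approx D' \iff v(D)=v(D'),\qquad
\fD\models P(\vec D)\iff M\models P(v(\vec D)).
\]
Then $\pi:=v\circ\delta$ embeds the substructure of $\fA(2^n,C)$ on the seen names into~$M$. The name returned for~$D$ is mapped to~$v(D)$.
\item[\rm(b)] There is an event of probability at most $2\mu(Q+1)2^{-\ell}$ outside of which every faulty run yields a collision for~$h$. The collision is computed in polynomial time from $h$, the secrets, and the run.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with~(a). Since the run is not faulty, every seen special name was first seen when it was signed. So $\delta$ maps the seen names into~$X$. By~(\ref{eq:pullback}), $\pi$~preserves the relations of~$L$ and their negations. The rule for answering requests shows that the name returned for~$D$ is mapped to~$v(D)$.

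For injectivity, suppose that $z\ne z'$ are seen and $\pi(z)=\pi(z')$. Then $\delta(z)\approx\delta(z')$ and $\delta(z')\approx\delta(z)$. If both names are ordinary, condition~2 gives $H(z)=H(z')$, so the run is faulty. If both are special, the later one would not have been signed. Finally, let $z$ be special and $z'$ ordinary, with $H(z')=i$. By condition~2, $i$~is an index of~$\delta(z)$. Hence an ordinary name with $\delta$-value~$g(i)$ was shown before $z$ was signed. That name would have been available as an answer, so again $z$ would not have been signed.

Now we prove~(b). Two ordinary names with the same $H$-value give a collision. Otherwise, consider the first special name that is shown without having been returned, and call it the \emph{forgery}. Let its fields be as above, and put $q'=\min(q,Q)$.

Compare its path with the true path, starting from the common root label~$\rho$. If at some level the two pairs of child labels differ, the first such level gives a collision. If they never differ, then $H(K)=H(K_{q'})$, which gives a collision unless $K=K_{q'}$. So assume that the key and the sibling labels are the true ones.

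If the same description had already been signed at leaf~$q$, then the forgery differs from that signature in some~$s_j$, and this gives a collision. If not, some secret $s_{q',j,d_j}$ has not yet been revealed, because each key signs at most one description. We have $h(s_j)=h(s_{q',j,d_j})$. This is a collision unless $s_j$ is the unrevealed secret itself.

It remains to bound the probability of this last event. Consider one secret $s=s_{q',j,b}$, and fix all other secrets and the client's coins. Until $s$ is revealed, the run depends on~$s$ only through~$h(s)$. So in each fiber of~$h$, there is at most one value of~$s$ for which the forgery is shown before $s$ is revealed and has $s_j=s$. There are at most $2^\ell$ fibers and $2^{2\ell}$ values, so the probability is at most~$2^{-\ell}$. Summing over the $2\mu(Q+1)$ secrets proves~(b).
\end{proof}

\section{Provability and infinite models}\label{sec:main}

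\subsection{Sentences with equality}

\begin{theorem}\label{thm:main}
Assume that collisions are hard. For every sentence~$\Phi$ in a finite relational language with equality, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\Phi$ is true in every infinite structure.
\item[\rm(b)] $\PV_1\vdash\Fin_m(\Phi)$ for some~$m$.
\item[\rm(c)] $\cT\vdash\Fin_m(\Phi)$ for some~$m$.
\end{enumerate}
\end{theorem}

Some hardness assumption is necessary. If $\mathrm P=\mathrm{NP}$, then every bounded formula is equivalent in $\TruePV$ to an open one. In that case $\cT$ proves $\Fin_1(\Phi)$ for every~$\Phi$ that is true in all finite structures.

\begin{proof}
If (a) holds, then by compactness $\Phi$ follows from the existence of $m$ distinct elements, for some~$m$. Interpreting a first-order proof of this in $\fA(a,C)$ gives~(b). Clearly (b) implies~(c).

Suppose that (c) holds and that $\Phi$ is false in an infinite structure~$M$. We shall find collisions. Let $R$, $m'$ and Student be given by Theorem~\ref{thm:witness}. Expand $M$ by Skolem functions $f_0,\dots,f_k$, where $f_i$ has arity~$i$, so that
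\begin{equation}\label{eq:skolem}
M\models\forall\vec x\ \lnot\varphi\bigl(f_0,x_1,f_1(x_1),\dots,x_k,f_k(x_1,\dots,x_k)\bigr).
\end{equation}
By the theorem of Ehrenfeucht and Mostowski~\cite{EM}, we may replace $M$ by an elementarily equivalent structure with an indiscernible sequence $(e_i)_{i\in\mathbb Q}$ of distinct elements. This means that the truth of a formula of the expanded language at $e_{i_1},\dots,e_{i_r}$ depends only on the order type of $i_1,\dots,i_r$.

Let $\Sigma$ be the set of terms in $f_0,\dots,f_k$ of depth at most~$R$ in which no variable is repeated, with the variables numbered from left to right. A variable has depth~0, and the constant~$f_0$ has depth~1. The symbol~$g$ is the term consisting of one variable. This set is finite. Put
\[
v(\sigma(i_1,\dots,i_r)) ~:=~ \sigma^M(e_{i_1},\dots,e_{i_r}).
\]
Define $\fD$ by pulling back the relations of~$L$ along~$v$, and let $D\approx D'$ mean $v(D)=v(D')$.

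\begin{claim}
$\fD$ is a template.
\end{claim}

Condition~1 is indiscernibility. For condition~2, suppose that $v(D)=e_i$ and that $i$ is not an index of~$D$. Choose a rational $i'\ne i$ in the same position relative to the indices of~$D$. Indiscernibility gives $v(D)=e_{i'}$, which contradicts $e_i\ne e_{i'}$. This proves the claim.

The table of~$\fD$ is finite, so it can be built into an algorithm even when $M$ is not computable. On input~$h$, our algorithm first computes a bound~$Q$ on the number of queries that Student makes on $(2^n,C)$. It can do so before choosing the secrets, and $Q$ is polynomial in~$|h|$, because the bound on~$|C|$ depends only on~$|h|$. If
\begin{equation}\label{eq:small}
2^\ell<\max\{m',\,8\mu(Q+1)\},
\end{equation}
then it finds a collision in polynomial time by trying $2^\ell+1$ inputs. Otherwise it chooses the secrets and runs the following client.

The client simulates Student on $(2^n,C)$ and acts as Teacher. In each round it first shows all names that occur in Student's queries, and it stops if the run has become faulty. Then, for each new query $(x_1,\dots,x_i)$, it requests the description
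\[
f_i(\delta(x_1),\dots,\delta(x_i)),
\]
formed by composing the terms and concatenating their indices. It gives the returned name to Student. By induction, after round~$j$ the $\delta$-value of every seen name has depth at most~$j$, and its indices are $H$-values of ordinary names already shown. So all requests are legitimate.

Suppose the run is not faulty. Lemma~\ref{lem:names}(a) gives an embedding~$\pi$ of the seen names into~$M$ with
\[
\pi(F(x_1,\dots,x_i)) = f_i^M(\pi(x_1),\dots,\pi(x_i))
\]
for every query. Since $\varphi$ is quantifier-free, (\ref{eq:skolem}) shows that Student has lost. By Theorem~\ref{thm:witness}, this happens with probability less than~$2^{-n}$.

The run is therefore faulty with probability greater than $1-2^{-n}$. Since (\ref{eq:small}) fails, the exceptional event of Lemma~\ref{lem:names}(b) has probability at most~$1/4$. The algorithm thus finds a collision with probability at least~$1/2$, contrary to the assumption.
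\end{proof}

In terms of models, the theorem says that any infinite structure can appear to be finite and defined by a circuit.

\begin{corollary}
Assume that collisions are hard. Then $\cT$ has a model in which every infinite structure for a finite relational language is elementarily equivalent to some $\fA(a,C)$.
\end{corollary}

\begin{proof}
For each complete theory of such a structure, add constants $a,C$, and the axioms $a\ge1$ and $\Psi[a,C]$ for all~$\Psi$ in the theory. A finite set of these axioms involves finitely many theories. Once their languages are made disjoint, the conjunction~$\Psi$ of the sentences involved has a countably infinite model. By Theorem~\ref{thm:main}, $\cT\nvdash\Fin_1(\lnot\Psi)$. So the finite set is consistent with~$\cT$, and compactness applies.
\end{proof}

\subsection{Sentences without equality}

Without equality, many strings may stand for the same element. Hashing is then unnecessary, and satisfying assignments can take the place of signatures.

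\begin{theorem}\label{thm:noeq}
Assume $\mathrm{NP}\not\subseteq\mathrm{P/poly}$. Then conditions {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem~\ref{thm:main} are equivalent for every relational sentence without equality.
\end{theorem}

\begin{proof}
Only the implication from (c) to~(a) needs a new proof. Take $R$, $m'$, Student, and a structure~$M$ satisfying~(\ref{eq:skolem}) as before. Add a constant~$e$, of depth~0, for an arbitrary element of~$M$.

Let $\ell$ be large. Let $\psi_1,\dots,\psi_R$ be satisfiable propositional formulas with $\ell$-bit codes. Let $w_j$ be the lexicographically first satisfying assignment of~$\psi_j$, padded to $\ell$ bits. A name is now a string $(t,v_1,\dots,v_R)$, where each $v_j$ has $\ell$ bits and $t$ is a field of constant length that codes a closed term of depth at most~$R$. Unused codes stand for~$e$. The number of names is $a\ge2^{R\ell}$.

Define $\delta(t,\vec v):=t$ if $v_j$ satisfies~$\psi_j$ for all $j$ up to the depth of~$t$, and $\delta(t,\vec v):=e$ otherwise. Let $C$ present the pullback of the relations of~$M$ along $z\mapsto\delta(z)^M$. Only finitely many terms are involved, so $C$ is computable from $\psi_1,\dots,\psi_R$ in polynomial time.

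In round~$j$, Teacher resigns if some name in a query has a $\delta$-value of depth at least~$j$. After resigning he answers all new queries with~0. Otherwise he answers each new query $(x_1,\dots,x_i)$ with
\[
\bigl(f_i(\delta(x_1),\dots,\delta(x_i)),\,w_1,\dots,w_j,\,0^\ell,\dots,0^\ell\bigr).
\]
The $\delta$-value of this name is its first field. Since $\varphi$ does not contain equality, (\ref{eq:skolem}) shows that Student loses unless Teacher resigns.

There are at most $a$ tuples of formulas, and Student loses on each with probability less than~$1/a$. So one sequence of coins makes her win on all of them, and we fix it. For every tuple, Teacher now resigns in some round~$j$. The name that makes him resign contains a satisfying assignment of~$\psi_j$. It is computed in polynomial time from the coins, the formulas, and $w_1,\dots,w_{j-1}$.

We finish with the counting argument of~\cite{KPT}. Let $A$ be a set of $R-1$ satisfiable formulas. Say that $A$ \emph{helps} $\psi\notin A$ if the above computation, run on the sorted tuple $A\cup\{\psi\}$ with the assignments of the members of~$A$, finds a satisfying assignment of~$\psi$. In each set of $R$ satisfiable formulas, some member is helped by the others. So a set of $N\ge2R$ satisfiable formulas has an $(R-1)$-element subset that helps at least
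\[
\binom NR\Big/\binom N{R-1} ~=~ \frac{N-R+1}{R} ~\ge~ \frac N{2R}
\]
of its members. Start with all satisfiable formulas with $\ell$-bit codes, and repeatedly remove those helped by such a subset. After $O(R\ell)$ steps fewer than $2R$ remain. The coins, the chosen subsets and the remaining formulas, with their assignments, form polynomial size advice for satisfiability. Hence $\mathrm{NP}\subseteq\mathrm{P/poly}$.
\end{proof}

\section{Game trees for polynomial time Students}\label{sec:trees}

Theorem~\ref{thm:main} concerns whether Student can win at all. We now show that seeing the circuits does not help her to win on a simpler tree either.

We use the trees of~\cite{BP}. A \emph{totally ordered tree} is a finite rooted tree whose nodes are listed as $u_0\prec\dots\prec u_{N-1}$, with each parent before its children. An \emph{embedding} is an injection that preserves the root, the order, and the parent relation.

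In this section each quantifier of~(\ref{eq:prenex}) may be a block of variables. The universal blocks may be empty, and $k\ge1$. Let $T$ be a totally ordered tree with all leaves at depth~$k$. A play on~$T$ begins with Teacher labeling~$u_0$. Then, for $i=1,\dots,N-1$, Student labels the edge entering~$u_i$ and Teacher labels~$u_i$. Each label is a tuple of values for the corresponding block. Student wins if $\varphi$ holds of the labels on some branch. We allow her to repeat a move, and we consider two versions of the game.

In the \emph{logical game with $d$ constants}, Teacher first chooses an $L$-structure on $\{0,\dots,d-1\}$. At each of his moves he may extend the current structure by new elements, all of which must occur in his label. Student sees the current structure and chooses her labels from it. This is the Herbrand game of pure logic in which Student has $d$ distinct constants and may distinguish cases.

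In the \emph{polynomial time game}, the structure is $\fA(a,C)$. Student computes her labels in polynomial time from $a$, $C$ and Teacher's earlier labels. Her strategy is winning if there is an~$m$ such that she wins for all $a\ge m$, all~$C$, and all moves of Teacher.

\begin{theorem}\label{thm:trees}
Assume that collisions are hard. For every prenex relational sentence~$\Phi$ and every tree~$T$ as above, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] For some $d\ge1$, Student has a winning strategy on~$T$ in the logical game with $d$ constants.
\item[\rm(b)] Student has a winning strategy on~$T$ in the polynomial time game.
\end{enumerate}
\end{theorem}

\begin{proof}
A strategy in the logical game is a finite table. When $a\ge d$, Student can follow it in $\fA(a,C)$ by evaluating the circuits on the numbers below~$d$ and the entries of Teacher's labels. So (a) implies~(b).

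Suppose that (a) fails and (b) holds. The logical game is finite, so Teacher has a winning strategy~$W_d$ for every~$d$. We first turn one of these strategies into a template.

A \emph{history} is a list of Student's labels for an initial segment of the edges, in which each entry is written either as a constant or as a pointer to an entry of an earlier label of Teacher. A history determines a play against~$W_d$, up to and including Teacher's next label. The \emph{shape} of a history is obtained by replacing its constants by blanks. Let $\Sigma$ consist of~$g$ and all pairs formed by a shape and a position in Teacher's next label. The arity of such a pair is the number of blanks. The set $\Sigma$ is finite and does not depend on~$d$.

A description with indices below~$d$ now specifies a history, and it denotes the indicated entry of Teacher's next label. The description $g(i)$ has the empty history and denotes the constant~$i$. Define a structure~$\fD_d$ on these descriptions as follows. A relation holds of $D_1,\dots,D_p$ if one of their histories extends all the others, and the denoted elements are so related in the position reached by that history. Here $\approx$ is read as equality.

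Let $r$ be the total number of entries in Student's labels on~$T$. Let $r'$ be $r$ times the largest arity in $L\cup\{\approx\}$. An atomic statement about descriptions involves at most $r'$ indices. For each subset of $\{0,\dots,d-1\}$ of size at most~$r'$, rename its elements in increasing order and color it by the resulting restriction of~$\fD_d$. The number of colors does not depend on~$d$. By Ramsey's theorem, for large~$d$ there is a set~$I$ of $r'+1$ indices on which the truth of atomic statements depends only on the symbols and the order type. Fix such $d$ and~$I$.

Copying these truth values according to order type defines a structure~$\fD$ on all descriptions, and it satisfies condition~1 of Definition~\ref{def:template}. For condition~2, suppose $\sigma(\vec\imath)\approx g(j)$ with $j$ not in~$\vec\imath$. Since $|I|\ge r+2$, we can realize this order type in~$I$ with one choice of~$\vec\imath$ and two different choices of~$j$. A single element would then equal two different constants. So $\fD$ is a template.

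The client simulates the polynomial time Student on $(2^n,C)$ and keeps a history. When Student moves, the client shows her names, and stops if the run has become faulty. It records an ordinary name~$z$ as the constant~$H(z)$. It records a special name as a pointer to a place where that name was returned. To make Teacher's move, it requests the descriptions formed from the current history and the positions in his next label. The number $Q$ of requests is a constant.

Suppose the run is not faulty. It uses at most $r$ indices, and we map them into~$I$ preserving their order. This gives a complete history of the logical game. Let $M$ be its final position against~$W_d$, and let $v(D)$ be the element denoted by the image of~$D$. All the histories involved are initial segments of the complete one, and all earlier positions are substructures of~$M$. Hence Lemma~\ref{lem:names}(a) applies.

The embedding~$\pi$ takes each label of the simulated play to the corresponding label of the logical play. For Teacher's labels this is the last assertion of Lemma~\ref{lem:names}(a). For Student's labels it follows from the way they were recorded. Teacher wins the logical play, so he wins the simulated one. This contradicts~(b) when $2^n\ge m$.

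Thus every run is faulty once $\ell$ is large enough. By Lemma~\ref{lem:names}(b), we obtain a collision with probability $1-O(\ell2^{-\ell})$. Bounded values of~$\ell$ are handled by exhaustive search. So collisions are not hard.
\end{proof}

We apply this to the sentences constructed in~\cite[Section~3]{BP}. Given~$T$ of depth~$k$, label each node~$u_i$ by a variable~$z_i$, and label the edge entering~$u_i$ by~$z_{i-1}$. Let $\vec z_\beta$ be the sequence of the $2k+1$ labels on a branch~$\beta$. Buss and Pudl\'ak show that
\[
\Phi_T ~:=~ \forall y_0\,\exists x_1\cdots\exists x_k\,\forall y_k\,\exists\vec z\
\Bigl[\,\bigvee\nolimits_\beta P(\vec z_\beta)\rightarrow P(y_0,x_1,\dots,x_k,y_k)\Bigr]
\]
is logically valid. Hence $\PV_1\vdash\Fin_1(\Phi_T)$.

\begin{corollary}
Assume that collisions are hard. If Student has a winning strategy on~$T'$ in the polynomial time game for~$\Phi_T$, then $T$ embeds into~$T'$.
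\end{corollary}

\begin{proof}
By Theorem~\ref{thm:trees}, Student wins a logical game on~$T'$. We adapt the argument of~\cite{BP} to allow for her case distinctions. Let Teacher label each node of depth at most~$k$ by a new element. He makes $P$ false exactly on the label sequences of the paths from the root to depth~$k$. He can do this during the play, since each such sequence ends with the element he is just adding.

When Student wins, she has played values for~$\vec z$ that make every $P(\vec z_\beta)$ false. So each $\vec z_\beta$ is the label sequence of such a path in~$T'$. Let $\tau(u_i)$ be the unique node labeled by the value of~$z_i$. Then $\tau$ preserves the root and the parent relation. The edge entering $\tau(u_i)$ carries the label of~$\tau(u_{i-1})$, and this element must have existed when Student played it. Therefore $\tau(u_{i-1})\prec\tau(u_i)$. So $\tau$ is strictly increasing, and it is an embedding.
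\end{proof}

\section{Counterexamples for $S^1_2$ and for function symbols}\label{sec:fail}

With oracles, Riis's theorem applies to~$S^1_2$ and allows function symbols. With circuits, each of these extensions is false. We take $S^1_2$ in the language~$\PV$. When a circuit computes a function on $[0,a)$, its output is read modulo~$a$.

\begin{theorem}\label{thm:fail}
The following hold unconditionally.
\begin{enumerate}
\item[\rm(a)] There is a relational sentence~$\Theta$ with an infinite model such that $S^1_2\vdash\Fin_1(\lnot\Theta)$.
\item[\rm(b)] There is a universal sentence~$\Theta'$ with function symbols that has an infinite model, while $\PV_1$ proves that it fails in every structure on an interval $[0,a)$, $a\ge1$, whose relations and functions are computed by circuits.
\end{enumerate}
\end{theorem}

The proof is a feasible form of the argument for Tennenbaum's theorem. The sentence~$\Theta$ is a finite fragment of true arithmetic, and we give a presented model of it the code of its own circuit. Mapping numbers to the numerals of an interpreted model is a technique of Pudl\'ak~\cite{PudlakCuts}. Thapen~\cite{Thapen} used it for structures defined inside models of bounded arithmetic.

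\begin{proof}
As in~\cite{Cook}, we use dyadic notation, with $s_1(x)=2x+1$ and $s_2(x)=2x+2$. Every $\PV$-function is obtained from $0$, $s_1$, $s_2$ and projections, through a sequence of $\PV$-functions, by compositions and recursions of the form
\[
f(0,\vec y)=f'(\vec y),\qquad
f(s_b(x),\vec y)=f_b(x,\vec y,f(x,\vec y))\quad(b=1,2).
\]
Let $\bit(s,i)$ be the $i$-th binary digit of~$s$. Let $E(p,x,j)$ be a $\{0,1\}$-valued $\PV$-function that, for $p=\langle a,B,w\rangle$, evaluates the circuit~$B$ on the triple $(x,(w)_j,(w)_1)$ of elements of $[0,a)$.

Let $\Gamma$ be a finite set of $\PV$-symbols that contains $0$, $s_1$, $s_2$, $x+1$, $|x|$, $\bit$, $E$, and the characteristic function of~$\le$, together with all symbols used in their definitions. We write $1$ for~$s_1(0)$. Consider the universal closures of the following formulas:
\begin{itemize}
\item[(i)] the defining equations of the symbols in~$\Gamma$;
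\item[(ii)] $0\ne1$, \ $i\le0\rightarrow i=0$, \ and \ $i\le j+1\rightarrow(i\le j\lor i=j+1)$;
\item[(iii)] $\exists s\,\forall x\le t\,\exists i\le|t|\ \bigl(\bit(s,i)=1\leftrightarrow E(p,x,i)=0\bigr)$.
\end{itemize}
They are true in~$\N$. For~(iii), there are at most $t+1<2^{|t|+1}$ strings of the form $(E(p,x,i))_{i\le|t|}$ with $x\le t$, and $s$ can be chosen to differ from all of them. Let $\Theta$ be the conjunction of these sentences, rewritten with a relation symbol for the graph of each member of~$\Gamma$, and of the assertions that these relations are graphs of total functions. It has the infinite model~$\N$.

Argue in~$S^1_2$, and suppose that $\fA=\fA(a,C)$ satisfies~$\Theta$. Each statement $f^{\fA}(\vec z)=z$ is an open $\PV$-formula. Define a map~$\nu$ from numbers to $[0,a)$ by
\[
\nu(0)=0^{\fA},\qquad \nu(s_b(x))=s_b^{\fA}(\nu(x)).
\]
Formally, $\nu(x)=z$ says that there is a sequence of elements below~$a$ that follows the dyadic digits of~$x$ from $0^{\fA}$ to~$z$. This is a $\Sigma^b_1$-formula. The sequence exists by $\Sigma^b_1$ length induction, and it is unique by open induction.

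\begin{claim}\label{clm:hom}
For each $f\in\Gamma$, the theory $S^1_2$ proves from $\Theta[a,C]$ that $f^{\fA}(\nu(\vec x))=\nu(f(\vec x))$ for all~$\vec x$.
\end{claim}

We follow the definition of~$f$. The claim is immediate for $0$, $s_1$, $s_2$ and projections, and it is preserved by composition. Suppose $f$ is defined by recursion. The assertion is~$\Sigma^b_1$, since $\nu$ is total and single-valued, so we may use induction on the notation of~$x$. The base case is the claim for~$f'$. For the induction step, (i) and the claim for~$f_b$ give
\[
f^{\fA}\bigl(\nu(s_b(x)),\nu(\vec y)\bigr)
= f_b^{\fA}\bigl(\nu(x),\nu(\vec y),\nu(f(x,\vec y))\bigr)
= \nu\bigl(f(s_b(x),\vec y)\bigr).
\]
This proves the claim.

By $\Sigma^b_1$ length induction, the sequence $w=\langle\nu(0),\dots,\nu(|a|)\rangle$ exists. Let $B$ be the circuit in~$C$ for the graph of~$\bit$, and put $p=\langle a,B,w\rangle$. For $x<a$ and $j\le|a|$, the definition of~$E$ gives
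\begin{equation}\label{eq:E}
E(p,x,j)=1 \quad\Longleftrightarrow\quad \fA\models\bit(x,\nu(j))=1.
\end{equation}

Apply (iii) in~$\fA$ to the elements $\nu(p)$ and~$\nu(a)$, and let $s$ be the witness. This element of~$\fA$ is also a number below~$a$. So $\fA\models\nu(s)\le\nu(a)$, by Claim~\ref{clm:hom}. Taking $x=\nu(s)$, we obtain an element~$i$ such that
\[
\fA\models i\le\nu(|a|) ~\land~ \bigl(\bit(s,i)=1\leftrightarrow E(\nu(p),\nu(s),i)=0\bigr).
\]
By (ii) and open induction along~$w$, we have $i=\nu(j)$ for some $j\le|a|$. The left side of the equivalence now says $E(p,s,j)=1$, by~(\ref{eq:E}). The right side says $E(p,s,j)=0$, by Claim~\ref{clm:hom} and the axiom $0\ne1$. This contradiction proves~(a).

For~(b), let $\Theta'$ be the Skolem form of~$\Theta$. A model of~$\Theta'$ computed by circuits has a presented model of~$\Theta$ as a reduct. So $S^1_2$ proves that there is no such model. This statement is $\forall\Sigma^b_1$, since $\Theta'$ is universal. By Buss's theorem~\cite{Buss}, $S^1_2$ is $\forall\Sigma^b_1$-conservative over~$\PV_1$, and (b) follows.
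\end{proof}

Part~(a) also shows that it will be difficult to remove the assumption from Theorem~\ref{thm:main}, even for $\PV_1$ alone. An unconditional proof that its conditions (a) and~(b) are equivalent would separate $\PV_1$ from~$S^1_2$.

\section{Open problems}

The assumptions of Theorems \ref{thm:main} and~\ref{thm:noeq} differ. Does $\mathrm{NP}\not\subseteq\mathrm{P/poly}$, or the existence of one-way functions, suffice for sentences with equality? Signatures can be based on one-way functions. The obstacle in our proof is the hash value that places an ordinary name in the indiscernible sequence.

A second problem is to describe the relational sentences~$\Phi$ for which $S^1_2$ proves some $\Fin_m(\Phi)$. By Theorem~\ref{thm:fail}, they properly include the sentences true in all infinite structures. They form a computably enumerable set, so by Trakhtenbrot's theorem they do not include all sentences true in all large finite structures. Our counterexample has models that are too complicated to compute. It would be interesting to know whether some notion of a feasible infinite countermodel gives the right criterion for~$S^1_2$.

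\appendix

\section{Proof of the witnessing theorem}\label{sec:witness}

This appendix proves Theorem~\ref{thm:witness}. We use the following result of Avigad~\cite[Section~3]{Avigad}. Every consistent universal theory has a \emph{Herbrand saturated} model. If such a model satisfies $\forall x\,\exists y\,\theta(x,y)$, where $\theta$ is open and may have parameters, then it satisfies $\forall x\bigvee_{i}\theta(x,t_i(x))$ for finitely many terms~$t_i$ with parameters.

We introduce oracles $F_0,\dots,F_k$ and~$Y$. The value $F_i(a,x_1,\dots,x_i)$ is a number below $\max(a,1)$. For $c>0$, the value $Y(a,C,c,b,p)$ is a list of
\[
\lambda ~:=~ 2(|b|+1)(|a|+|C|)
\]
numbers below $c(|b|+1)$; for $c=0$ it is empty. A \emph{parallel function} is a function computed by a polynomial time machine that calls these oracles in a constant number of rounds. In each round it may make polynomially many simultaneous calls. Parallel functions are closed under composition. If $t$ is a parallel function, then so is
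\[
(s,\vec p)\mapsto\langle t(0,\vec p),\dots,t(|s|-1,\vec p)\rangle.
\]

Take a symbol for each such machine, including the $\PV$-symbols. Let $U$ be the set of universal sentences that are true in~$\N$ for all choices of the oracles. Form $U^+$ by adding constants $a$ and~$C$, the axiom $a\ge m$, and the following universal axioms.
\begin{itemize}
\item[(S)] For all $x_1,\dots,x_k<a$, the formula $\varphi[a,C]$ is false at
\[
F_0(a),\,x_1,\,F_1(a,x_1),\,\dots,\,x_k,\,F_k(a,x_1,\dots,x_k).
\]
\item[(W$_f$)] For all $c>0$ and all $b,p,w$, it is not the case that, for every $j<\lambda$, $(w)_j<c|b|$ and $f((w)_j,p)=(Y(a,C,c,b,p))_j$.
\end{itemize}
There is one axiom (W$_f$) for each $\PV$-function~$f$. Its quantifier over~$j$ is sharply bounded and is expressed by a $\PV$-function.

We claim that $U^+$ is inconsistent. Otherwise, take a Herbrand saturated model. It satisfies $\TruePV$, and by~(S) it satisfies $\lnot\Fin_m(\Phi)$.

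Suppose the hypothesis of~(\ref{eq:bb}) holds in this model for an open~$\theta$. Then finitely many terms supply a witness for each $j<|s|$. A parallel function evaluates these terms for all~$j$ at once and lists the first witness for each. Its correctness is an axiom of~$U$. So (\ref{eq:bb}) holds for open formulas. It follows as usual, by moving existential quantifiers past sharply bounded ones, that (\ref{eq:bb}) holds for all $\Sigma^b_1$-formulas.

If an instance of~(\ref{eq:dwphp}) failed, then every entry of $Y(a,C,c,b,p)$ would have a preimage below~$c|b|$. Collecting these preimages would contradict~(W$_f$). So the model satisfies~$\cT$, which contradicts $\cT\vdash\Fin_m(\Phi)$. This proves the claim.

By Herbrand's theorem, some finite set of closed instances of the axioms of~$U^+$ is inconsistent. Interpret these instances in~$\N$, with any $a\ge m$, any~$C$, and any oracles. The instances of~$U$ are true. Hence one of the finitely many instances of (S) or of the axioms~(W$_f$) is false.

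On input $(a,C)$, Student evaluates all terms in these instances of (S) and~(W$_f$). This takes polynomial time and a constant number~$R$ of rounds. She sends a call $F_i(a,x_1,\dots,x_i)$ with $x_1,\dots,x_i<a$ to Teacher, and answers all other calls to~$F_i$ with~0. She answers each new call to~$Y$ at random and remembers the answer. To choose an entry below $c'=c(|b|+1)$, she takes a uniform $|c'|$-bit number modulo~$c'$. Each value then has probability at least $1/(2c')$.

The answers given in a play extend to total oracles. If an instance of~(S) is false, then Student has won. Otherwise, for one of finitely many~$f$, some list $Y(a,C,c,b,p)$ that she chose lies entirely in $\{f(x,p):x<c|b|\}$. At least $c$ numbers below~$c'$ are outside this set. So for a given call and a given~$f$, the probability of this is at most
\[
\Bigl(1-\frac1{2(|b|+1)}\Bigr)^{\lambda} ~\le~ e^{-(|a|+|C|)}.
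\]
The number of calls is polynomial in $|a|+|C|$. Therefore, for all sufficiently large~$a$, Student loses with probability at most $2^{-(|a|+|C|)}<1/a$. This proves Theorem~\ref{thm:witness}.

\begin{thebibliography}{99}

\bibitem{Avigad} J.~Avigad, \emph{Saturated models of universal theories}, Ann. Pure Appl. Logic, 118 (2002).

\bibitem{Buss} S.~R. Buss, \emph{Bounded Arithmetic}, Bibliopolis, Naples, 1986.

\bibitem{BKT} S.~R. Buss, L.~A. Ko{\l}odziejczyk, and N.~Thapen, \emph{Fragments of approximate counting}, J. Symb. Logic, 79 (2014).

\bibitem{BP} S.~Buss and P.~Pudl\'ak, \emph{Herbrand game complexity}, arXiv:2607.19085, 2026.

\bibitem{Cook} S.~A. Cook, \emph{Feasibly constructive proofs and the propositional calculus}, in Proc. STOC, 1975.

\bibitem{CT} S.~Cook and N.~Thapen, \emph{The strength of replacement in weak arithmetic}, ACM Trans. Comput. Logic, 7 (2006).

\bibitem{Damgard} I.~Damg\aa rd, \emph{A design principle for hash functions}, in Proc. CRYPTO, 1989.

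\bibitem{EM} A.~Ehrenfeucht and A.~Mostowski, \emph{Models of axiomatic theories admitting automorphisms}, Fund. Math., 43 (1956).

\bibitem{ILW} R.~Ilango, J.~Li, and R.~R. Williams, \emph{Indistinguishability obfuscation, range avoidance, and bounded arithmetic}, in Proc. STOC, 2023.

\bibitem{JerAPC} E.~Je\v r\'abek, \emph{Approximate counting in bounded arithmetic}, J. Symb. Logic, 72 (2007).

\bibitem{JerFact} E.~Je\v r\'abek, \emph{Integer factoring and modular square roots}, J. Comput. System Sci., 82 (2016).

\bibitem{Jezil} O.~Je\v zil, \emph{Prime factorization in models of $\PV_1$}, arXiv:2505.14516, 2025.

\bibitem{JT} O.~Je\v zil and D.~Tsintsilidas, \emph{Parallelism and adaptivity in Student-Teacher witnessing}, arXiv:2602.19934, 2026.

\bibitem{KNY} I.~Komargodski, M.~Naor, and E.~Yogev, \emph{White-box vs.\ black-box complexity of search problems: Ramsey and graph property testing}, J. ACM, 66 (2019).

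\bibitem{KLOR} O.~Korten, J.~Li, I.~C. Oliveira, and H.~Ren, \emph{Approximate counting and the provability of combinatorial principles}, arXiv:2611.33356, 2026.

\bibitem{KrWPHP} J.~Kraj\'\i\v cek, \emph{On the weak pigeonhole principle}, Fund. Math., 170 (2001).

\bibitem{KrRamsey} J.~Kraj\'\i\v cek, \emph{Structured pigeonhole principle, search problems and hard tautologies}, J. Symb. Logic, 70 (2005).

\bibitem{KP} J.~Kraj\'\i\v cek and P.~Pudl\'ak, \emph{Some consequences of cryptographical conjectures for $S^1_2$ and EF}, Inform. and Comput., 140 (1998).

\bibitem{KPT} J.~Kraj\'\i\v cek, P.~Pudl\'ak, and G.~Takeuti, \emph{Bounded arithmetic and the polynomial hierarchy}, Ann. Pure Appl. Logic, 52 (1991).

\bibitem{Lamport} L.~Lamport, \emph{Constructing digital signatures from a one way function}, Tech. Report CSL-98, SRI International, 1979.

\bibitem{LO} J.~Li and I.~C. Oliveira, \emph{Unprovability of strong complexity lower bounds in bounded arithmetic}, in Proc. STOC, 2023.

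\bibitem{Merkle} R.~C. Merkle, \emph{A certified digital signature}, in Proc. CRYPTO, 1989.

\bibitem{Muller} M.~M\"uller, \emph{Typical forcings, NP search problems and an extension of a theorem of Riis}, Ann. Pure Appl. Logic, 172 (2021).

\bibitem{PW} J.~Paris and A.~Wilkie, \emph{Counting problems in bounded arithmetic}, in Methods in Mathematical Logic, Lecture Notes in Math. 1130, Springer, 1985.

\bibitem{PudlakCuts} P.~Pudl\'ak, \emph{Cuts, consistency statements and interpretations}, J. Symb. Logic, 50 (1985).

\bibitem{Riis} S.~Riis, \emph{Making infinite structures finite in models of second order bounded arithmetic}, in Arithmetic, Proof Theory, and Computational Complexity, Oxford University Press, 1993. See also \emph{Finitisation in bounded arithmetic}, BRICS Report Series, 1994.

\bibitem{Thapen} N.~Thapen, \emph{A model-theoretic characterization of the weak pigeonhole principle}, Ann. Pure Appl. Logic, 118 (2002).

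\bibitem{Zambella} D.~Zambella, \emph{Notes on polynomially bounded arithmetic}, J. Symb. Logic, 61 (1996).

\end{thebibliography}

\end{document}
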